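\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma*}{Lemma}

\def\CC{\mathbb C}
\def\C{{\sf C}} \def\hC{\widehat{\sf C}}
\def\HH{\mathcal H} \def\V{\mathcal V} \def\one{\mathbf 1}
\def\wt{\widetilde} \def\la{\langle} \def\ra{\rangle}
\def\s{\sigma} \def\e{\varepsilon}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\pf{\noindent{\it Proof.} } \def\endpf{$\quad\square$}

\begin{document}

\title[Cotangent sums, Jensen's inequality, and GRH]
{Cotangent sums, Jensen's inequality, \\ and the generalized Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}\label{sec:intro}

A reader who meets the generalized Riemann hypothesis (GRH) in a title is entitled to know at once
what is being claimed. This note contains no new information about zeros. Its purpose is to give a short
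proof of the theorem of Lewis and Zagier~\cite{LZ} that translates GRH for an odd real character into the
growth of a quotient of two determinants. The deepest facts of function theory that the proof uses
are Jensen's inequality and Liouville's theorem.

Let $\chi$ be the non-principal character modulo~4 and $L(s)=\sum_{n\ge1}\chi(n)n^{-s}$ its $L$-series,
which converges for $\s:=\Re(s)>0$. (Other characters are treated in Section~\ref{sec:other}.)
For integers $m,n\ge1$ put
\be\label{defc}
 c_{m,n}\;:=\;\frac4\pi\,\lim_{T\to\infty}\;\sum_{1\le j\le mT}\;\sum_{1\le k\le nT}
 \frac{\chi(j)\,\chi(k)}{\max(j/m,\,k/n)}\,.
\ee
These numbers are evaluated in~\cite{LZ} as finite sums of cotangents, but the definition is all that we
will need. From them one forms
\be\label{defR}
 \C_N:=\bigl(c_{m,n}\bigr)_{1\le m,n\le N}\,,\qquad
 \hC_N:=\begin{pmatrix}\C_N & v_N\\ v_N^{\,t} & 4N/\pi\end{pmatrix},\qquad
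 R(N):=N\,\frac{\det\C_N}{\det\hC_N}\,,
\ee
where $v_N$ is the column vector with entries $1,2,\dots,N$.

\begin{theorem}[Lewis--Zagier]\label{main}
The sequence $R(1),R(2),\dots$ is unbounded if and only if $L(s)\ne0$ throughout the half-plane $\s>\frac12$.
\end{theorem}

\noindent We will prove this in the sharp form given in Theorem~3 of~\cite{LZ} (Theorem~\ref{sharp} below):
GRH forces $R(N)\to\infty$, and any zero to the right of the critical line gives an explicit bound
for~$R(N)$. The results of~\cite{LZ} on quantum modular forms are a separate topic and are not considered here.

The difficult half of the theorem is an approximation statement of the kind discovered by Nyman~\cite{Ny}
and Beurling~\cite{Be2}: under GRH, the constant function is a limit of linear combinations of dilates of a
certain step function. We know of three ways in which such statements have been proved. The one
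followed in~\cite{LZ} (see also \cite{BS}, \cite{Bu}, \cite{dR}) takes place in a Hardy space. It needs the
Paley--Wiener theorem, the canonical factorization, an argument excluding the singular factor, and
Beurling's theorem on invariant subspaces. The second, due to B\'aez-Duarte~\cite{BD} and streamlined by
Bagchi~\cite{Ba}, builds approximations from the M\"obius function. It proves more than is required here,
and rests on Plancherel's theorem, the functional equation, Stirling's formula and Littlewood's
conditional estimates.

The third way is Beurling's own (\cite{Be1}, \cite{Be2}), and is the closest to ours. We describe it
following \cite{DO}, where it is applied to Dirichlet $L$-series, and the recent detailed account
in~\cite[Appendix~A]{Co}. One takes a function orthogonal to all the dilates and continues its Mellin
transform as a quotient of two bounded holomorphic functions. If the zeros are absent, this quotient is entire,
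and one aims at Liouville's theorem. We keep this plan, for which the credit belongs to Beurling. The work
lies in bounding the entire function, and there it takes three steps. Numerator and denominator are given
their Nevanlinna factorizations in a half-plane, and the factors are compared. An exponential factor
may survive, and a further argument then shows only that the orthogonal function vanishes near an endpoint.
Finally, an iteration with specially chosen test functions shows that it vanishes everywhere.

Our observation is that all three steps can be replaced by the single line~\eqref{chain}. That line is
Jensen's inequality on two discs, one of them centered in the region $\s\ge2$ where $L(s)$ is trivially
bounded away from zero, and it shows directly that the entire function has polynomial growth.
No factorization theorem, boundary values or Phragm\'en--Lindel\"of principle are needed, nor the
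Plancherel theorem, the functional equation or the Euler product. This argument occupies
\S\ref{sec:hard}. What precedes it is the elementary part of~\cite{LZ}, which we prove again, with a few
shortcuts, so that no result of that paper has to be quoted.

\section{Integral formulas for $L(s)$ and $c_{m,n}$}\label{sec:int}

In this section we express both sides of Theorem~\ref{main} through the step function
$$ S(t)\;:=\;\sum_{1\le j\le t}\chi(j)\qquad(t\ge0). $$
It is right-continuous and has period~4, it vanishes on $[0,1)$, and it satisfies $S(1)=1$ and $|S|\le1$.

We write Mellin transforms of functions on $[1,\infty)$ as
$$ \wt f(s)\;:=\;\int_1^\infty f(t)\,t^{-s-1}\,dt\,. $$
If $|f|\le1$, then $\wt f$ is holomorphic for $\s>0$ and
\be\label{bounded} |\wt f(s)|\;\le\;1/\s\qquad(\s>0). \ee
Partial summation gives $\wt S(s)=L(s)/s$ for $\s>0$. We call this function $F(s)$. A change of variables then shows that
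\be\label{scale} \int_0^\infty S(at)\,t^{-s-1}\,dt\;=\;a^sF(s)\qquad(a>0,\ \s>0). \ee
For $\s\ge2$ we have $|L(s)-1|\le\pi^2/6-1<2/3$, and so
\be\label{lower} |F(s)|\;\ge\;\frac1{3|s|}\qquad(\s\ge2). \ee

\begin{proposition}\label{pr:int}
The limit in~\eqref{defc} exists, and
$$ c_{m,n}\;=\;\frac4\pi\int_0^\infty S(mt)\,S(nt)\,\frac{dt}{t^2}\,. $$
\end{proposition}

\pf A pair $(j,k)$ contributes $\chi(j)\chi(k)$ to $S(mt)S(nt)$ exactly when $t\ge\max(j/m,k/n)$. Hence
$$ \int_0^T S(mt)\,S(nt)\,\frac{dt}{t^2}\;=\;\sum_{1\le j\le mT}\;\sum_{1\le k\le nT}
 \frac{\chi(j)\,\chi(k)}{\max(j/m,\,k/n)}\;-\;\frac{S(mT)\,S(nT)}T\,, $$
and the last term tends to~0 as $T\to\infty$. \endpf

\section{The determinants and the zeros of $L(s)$}\label{sec:proof}

We now prove the following statement, which contains Theorem~\ref{main}. In \S\ref{sec:plan} it is reduced
to four propositions. The three routine ones are checked in \S\ref{sec:easy}, and the remaining one
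in~\S\ref{sec:hard}.

\begin{theorem}[Lewis--Zagier]\label{sharp}
The matrices $\C_N$ and $\hC_N$ are positive definite. Moreover:
\begin{itemize}
\item[(a)] If $L(s)\ne0$ for $\s>\frac12$, then $\lim_{N\to\infty}R(N)=\infty$.
\item[(b)] For every zero $\rho$ of $L(s)$ with $\Re(\rho)>\frac12$ and every $N\ge1$,
$$ R(N)\;\le\;\frac\pi8\,\frac{|\rho|^2}{\Re(\rho)-\frac12}\,. $$
\end{itemize}
\end{theorem}

\subsection{The dilates of the function $S$}\label{sec:plan}
Let $\HH$ be the real Hilbert space $L^2\bigl([1,\infty),\,dt/t^2\bigr)$. (The substitution $x=1/t$ turns it
into the space $L^2(0,1)$ used in~\cite{LZ}.) The constant function~$\one$ has norm~1.
For $f\in\HH$ the transform $\wt f$ is holomorphic for $\s>\frac12$, we have $\wt f(1)=\la f,\one\ra$, and the
Cauchy--Schwarz inequality gives
\be\label{CS} |\wt f(s)|\;\le\;\frac{\|f\|}{\sqrt{2\s-1}}\qquad(\s>\tfrac12). \ee
For $0<a\le1$ define $g_a\in\HH$ by $g_a(t)=S(at)$. Since $S(at)=0$ for $t<1$, equation~\eqref{scale} says that
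\be\label{ga} \wt g_a(s)\;=\;a^sF(s). \ee
Let $\V$ be the linear span of all the $g_a$, let $\V_N$ be the span of the $g_{n/N}$ with $1\le n\le N$,
and let $d_N$ be the distance from $\one$ to~$\V_N$.

\begin{proposition}\label{pr:gram}
The matrices $\C_N$ and $\hC_N$ are positive definite, and $R(N)=\pi/(4d_N^2)$.
\end{proposition}

\begin{proposition}\label{pr:zero}
A zero $\rho$ of $L(s)$ with $\Re(\rho)>\frac12$ forces $d_N^2\ge(2\Re(\rho)-1)/|\rho|^2$ for all~$N$.
\end{proposition}

\begin{proposition}\label{pr:round}
If $\one\in\overline\V$, then $d_N\to0$ as $N\to\infty$.
\end{proposition}

\begin{proposition}\label{pr:hard}
If $L(s)\ne0$ for $\s>\frac12$, then $\one\in\overline\V$.
\end{proposition}

Part~(b) of Theorem~\ref{sharp} is the combination of Propositions~\ref{pr:gram} and~\ref{pr:zero},
and part~(a) is the chain
$$ \boxed{\text{GRH}}\ \overset{\text{Prop.~\ref{pr:hard}}}{\Longrightarrow}\
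 \boxed{\one\in\overline\V}\ \overset{\text{Prop.~\ref{pr:round}}}{\Longrightarrow}\
 \boxed{d_N\to0}\ \overset{\text{Prop.~\ref{pr:gram}}}{\Longrightarrow}\
 \boxed{R(N)\to\infty}\ . $$

\subsection{Proof of Propositions~\ref{pr:gram}, \ref{pr:zero} and~\ref{pr:round}}\label{sec:easy}
By Proposition~\ref{pr:int}, equation~\eqref{ga} and the value $L(1)=\pi/4$, we have
$$ \la g_{m/N},\,g_{n/N}\ra=\frac\pi{4N}\,c_{m,n}\,,\qquad
 \la g_{n/N},\,\one\ra=\frac nN\,L(1)=\frac\pi{4N}\,n\,,\qquad \la\one,\one\ra=1\,. $$
So $\frac\pi{4N}\,\hC_N$ is the Gram matrix of $g_{1/N},\dots,g_{N/N},\one$. These vectors are linearly
independent. Indeed, by right-continuity a relation $x_0+\sum_{n=1}^N x_nS(nt/N)=0$ in $\HH$ holds at every
point $t\ge1$. Taking $t=4N$ gives $x_0=0$, and taking $t=N/n$ for $n=N,N-1,\dots,1$ in turn gives $x_n=0$.
Both matrices are therefore positive definite. Subtracting from $\one$ its projection onto~$\V_N$ leaves
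the Gram determinant unchanged and makes the Gram matrix block diagonal, so
$$ \det\Bigl(\frac\pi{4N}\,\hC_N\Bigr)\;=\;d_N^2\,\det\Bigl(\frac\pi{4N}\,\C_N\Bigr). $$
This is Proposition~\ref{pr:gram}.

Next let $\rho$ be as in Proposition~\ref{pr:zero} and let $f\in\V_N$. By~\eqref{ga} we have $\wt f(\rho)=0$, so
the transform of $\one-f$ takes the value $1/\rho$ at~$\rho$. Now~\eqref{CS} gives
$\|\one-f\|^2\ge(2\Re(\rho)-1)/|\rho|^2$, as required.

Finally, for $0<a\le1$ the numbers $a_N=\lceil aN\rceil/N$ tend to $a$ from the right. The functions
$g_{a_N}\in\V_N$ thus converge to $g_a$ pointwise and boundedly, and hence in~$\HH$. By linearity
$\limsup_N d_N\le\|\one-f\|$ for every $f\in\V$, which proves Proposition~\ref{pr:round}. \endpf

\subsection{Proof of Proposition~\ref{pr:hard}}\label{sec:hard}
We use Jensen's inequality in the following form: if $f\not\equiv0$ is holomorphic in a connected neighborhood of a
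closed disc, then the value of $\log|f|$ at the center is at most its average over the disc. (The same
inequality for circles is immediate from Jensen's formula \cite[Theorem~15.18]{Ru}, and one integrates
over the radius.) It yields a division estimate of a type that is classical in the theory of entire
functions (compare~\cite{Le}).

\begin{lemma*}
Let $D\subset D'$ be closed discs with centers $s$ and $s'$ and areas $|D|$ and $|D'|$. Let $F$ and $\Phi$ be any
functions holomorphic near $D'$ such that $F(s')\ne0$ and $|F|\le M$, $|F\Phi|\le M$ on~$D'$. Then
$$ |\Phi(s)|\;\le\;\bigl(M/|F(s')|\bigr)^{|D'|/|D|}\,. $$
\end{lemma*}

\pf We may assume that $\Phi(s)\ne0$. The function $u=\log(M/|F|)$ satisfies $u\ge\log|\Phi|$ and $u\ge0$
on~$D'$. Applying Jensen's inequality to $\Phi$ on~$D$ and to $F$ on~$D'$, we get
\be\label{chain}
 |D|\,\log|\Phi(s)|\;\le\;\iint_D\log|\Phi|\;\le\;\iint_D u\;\le\;\iint_{D'}u\;\le\;|D'|\,u(s')\,.\qquad\square
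\ee

Now assume that $L(s)\ne0$ for $\s>\frac12$, and let $h$ be the orthogonal projection of $\one$
onto~$\V^\perp$. We must show that $h=0$. Put
$$ \Phi(s)\;:=\;\wt h(1-s)\;=\;\int_1^\infty h(t)\,t^s\,\frac{dt}{t^2}\qquad(\s<\tfrac12). $$
Then $\Phi(0)=\la h,\one\ra=\|h\|^2$, and since $\|h\|\le1$, the estimate~\eqref{CS} gives
\be\label{left} |\Phi(s)|\;\le\;(1-2\s)^{-1/2}\qquad(\s<\tfrac12). \ee

\smallskip\noindent{\it The function $\Phi$ is entire.} Following Beurling, consider
$$ k(a)\;:=\;\int_1^\infty h(t)\,S(at)\,\frac{dt}{t^2}\qquad(a>0). $$
We have $|k(a)|\le\|h\|\le1$ for all $a$, so $\wt k$ is holomorphic for $\s>0$. Also $k(a)=\la h,g_a\ra=0$
for $a\le1$. Hence Fubini's theorem and~\eqref{scale}, with the roles of $a$ and $t$ exchanged, give
$$ \wt k(s)\;=\;\int_1^\infty h(t)\,\biggl(\int_0^\infty S(at)\,a^{-s-1}\,da\biggr)\frac{dt}{t^2}
 \;=\;F(s)\,\Phi(s)\qquad(0<\s<\tfrac12). $$
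(With absolute values inserted, the double integral is at most $\s^{-1}\int_1^\infty|h(t)|\,t^{\s-2}\,dt<\infty$.)
Thus $\wt k/F$ continues $\Phi$ to a meromorphic function on~$\CC$. It has no pole with $\s>\frac12$, because $F$
has no zero there. It has no pole $s_0$ on the line $\s=\frac12$ either, because $|\Phi(s_0-\e)|$ would then grow at
least like $1/\e$ as $\e\searrow0$, whereas~\eqref{left} bounds it by $1/\sqrt{2\e}$.

\smallskip\noindent{\it The function $\Phi$ has polynomial growth.} For $\s\le\frac14$ we have
$|\Phi(s)|\le\sqrt2$ by~\eqref{left}. For $\s\ge\frac14$ let $D$ be the disc of radius $\frac18$ about~$s$
and $D'$ the disc of radius $\frac{17}8$ about $s+2$. Then $D\subset D'$, and all points of $D'$ have real part at
least~$\frac18$. By~\eqref{bounded}, both $F=\wt S$ and $F\Phi=\wt k$ are therefore bounded by~8 on~$D'$. The lemma
and~\eqref{lower} give
$$ |\Phi(s)|\;\le\;\bigl(24\,|s+2|\bigr)^{289}\qquad(\s\ge\tfrac14). $$

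By Liouville's theorem $\Phi$ is a polynomial. By~\eqref{left} it tends to~0 along the negative real axis,
so it vanishes identically. In particular $\|h\|^2=\Phi(0)=0$. This proves Proposition~\ref{pr:hard}, and with it
Theorems~\ref{main} and~\ref{sharp}. \endpf

\smallskip
{\it Remark.} Proposition~7 of~\cite{LZ} asserts that under GRH the space $\V$ is dense in~$\HH$. We did not
need this, but it follows by a standard remark. Extend the elements of $\HH$ by zero to $(0,1)$. For $0<a\le1$
the bounded operator $f(t)\mapsto f(at)$ preserves $\V$ and sends $\one$ to the characteristic function of
$[1/a,\infty)$, and these characteristic functions span a dense subspace.

\section{Other real Dirichlet characters}\label{sec:other}

In this last section we let $\chi$ be any real non-principal character, of modulus~$q$, and $L(s)$ its
$L$-series. This includes the odd primitive characters of \cite[\S5]{LZ}. Define $c_{m,n}$ by~\eqref{defc} with
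$q/\pi$ in place of $4/\pi$, and define $\C_N$ and $R(N)$ as in~\eqref{defR}, now with
$$ \hC_N\;:=\;\begin{pmatrix}\C_N & b\,v_N\\ b\,v_N^{\,t} & qN/\pi\end{pmatrix},\qquad b\;:=\;\frac q\pi\,L(1)\,. $$
For $q=4$ we have $b=1$. The factor $b$ is not written in \cite[\S5]{LZ}, but the scalar products listed
there require it. Without it, for instance, $\det\hC_1$ would be the negative number $\sqrt3/\pi-1$
when~$q=3$.

\begin{theorem}\label{general}
With these definitions, Theorems~\ref{main} and~\ref{sharp} hold for $\chi$, the constant $\pi/8$ in
Theorem~\ref{sharp}(b) being replaced by $\pi/(2q)$.
\end{theorem}

\pf The function $S$ is still right-continuous, vanishes on $[0,1)$ and has $S(1)=1$. It now has period~$q$
and satisfies $|S|\le q$. Formulas \eqref{scale}, \eqref{lower} and~\eqref{ga} are unchanged, and
Proposition~\ref{pr:int} holds with the factor $q/\pi$. In \S\ref{sec:easy} the Gram matrix is
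$\frac\pi{qN}\,\hC_N$ and the point $t=4N$ becomes $t=qN$, so that $R(N)=\pi/(qd_N^2)$. In \S\ref{sec:hard} we
have $|k|\le q$ and apply the lemma with $M=8q$, which gives $|\Phi(s)|\le(24q\,|s+2|)^{289}$ for $\s\ge\frac14$.
The rest of the argument is the same. \endpf

\end{document}
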